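\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{hyp}{Hypotheses (H)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Bmu}{\boldsymbol{\mu}}
\newcommand{\Bnu}{\boldsymbol{\nu}}
\newcommand{\Beta}{\boldsymbol{\eta}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Wf}{W_{\pi,1}}

\title{Optimal Particle Approximation Rates for\\ Structured Continuity Equations}
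\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet-Weill and Pouradier Duteil proved that solutions of structured continuity equations in $\R^d$ are limits of nonexchangeable particle systems in the fibred Wasserstein distance, with a rate when the data have bounded variations in the label. We show that a rate holds without any regularity in the label, and we determine it. For their two-scale system with $n$ label cells, suitably chosen, the error due to the labels is of order $(\ln n)^{-1/d}$ if $d\geq2$ and $\ln\ln n/\ln n$ if $d=1$. For $N$ particles whose labels may overlap, the best error is of order $1/\ln N$ in every dimension. It becomes $N^{-1/(d+1)}$ when the field has bounded variations in the label, with no regularity of the initial datum. Each of these rates comes with a matching worst-case lower bound.
\end{abstract}

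{\footnotesize\textbf{MSC2020 Subject Classification:} 35Q49, 41A46, 49Q22, 65M75}

\tableofcontents

\section{Introduction}

Large populations of distinguishable agents can be described by a curve of probability measures $\Bmu(t)$ over $\Omega\times\R^d$. The first variable is a label, whose law $\pi$ is fixed, and the second is a position. The curve solves the \emph{structured continuity equation}
\begin{equation}\label{eq:CE}
\partial_t\Bmu(t)+\mathrm{div}_x\big(\vb(t,\Bmu(t))\Bmu(t)\big)=0,\qquad \Bmu(0)=\Bmu^0 .
\end{equation}
Such equations arise as meanfield limits of particle systems on graphs \cite{KM18,GK22,KX22,JPS25}. Bonnet-Weill and Pouradier Duteil \cite{BP25} studied them for general nonlocal fields, using the fibred Wasserstein distance
\[
\Wf(\Bmu,\Bnu):=\int_\Omega W_1(\mu_\omega,\nu_\omega)\dd\pi(\omega),
\]
where $\mu_\omega,\nu_\omega$ are the disintegrations with respect to $\pi$.

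Their main convergence result \cite[Theorem 6.3]{BP25} concerns a nonatomic $\pi$, a compactly supported initial datum, and a field that is Lipschitz in the measure and space variables and measurable in the label. They cut $\Omega$ into $n$ cells of equal mass, sample $m$ particles in each, and prove that the resulting system of $N=nm$ particles converges as $n,m\to+\infty$. A rate is obtained in \cite[Corollary 6.15]{BP25} when $\Omega=[0,1]$ and both the field and the initial datum have bounded variations in the label. This leaves two questions. Is there a rate without this regularity? And what are the best possible rates?

\paragraph*{Objectives and bibliographical positioning.}
We answer both questions. When the partition of the labels is prescribed, the convergence of graph discretisations is governed by the regularity of the data and may be arbitrarily slow \cite{Med14,KM19,Med26}. Our starting point is that the partition can be adapted to the solution, whose trajectories always lie in a fixed compact set. The problem then becomes one of metric entropy.

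Grouping labels by a covering argument is the idea behind regularity partitions of graphons \cite{LS10}. For pairwise interactions, Zhou \cite{Zho25} used a graphon sampling lemma to get a rate $(\ln N)^{-1/2}$ without regularity, in a distance of cut type, and Cabrera-Nyst and Poyato \cite{CP26} obtained limits of relabelled subsequences. These works identify the limits of given particle systems, and their results are not directly comparable with ours. Our stability estimates follow the classical Galerkin argument, which Medvedev \cite{Med14} connected with graph limits. Quantisation in path space was applied to McKean--Vlasov equations in \cite{CRS19}. We are not aware of earlier $\Wf$-rates for \eqref{eq:CE} without label regularity, nor of lower bounds valid for all particle approximations.

\paragraph*{Overview of contributions.}
We work under Hypotheses (H) below, which are weaker than those of \cite{BP25}. For $n\geq3$ and $m\geq1$, set
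\[
\beta_d(n):=\begin{cases}\ln\ln n/\ln n& d=1,\\ (\ln n)^{-1/d}& d\geq2,\end{cases}
\qquad
\varepsilon_d(m):=\begin{cases}m^{-1/2}& d=1,\\ (\ln(1+m)/m)^{1/2}& d=2,\\ m^{-1/d}& d\geq3.\end{cases}
\]
\begin{itemize}
\item[$\diamond$] In Section \ref{sec:two}, we keep the particle system of \cite{BP25} unchanged. Theorem \ref{thm:two} shows that, for a suitable ordering of the labels, it converges at the rate $\beta_d(n)+\varepsilon_d(m)$, and that both terms are optimal. Corollary \ref{cor:BV} gives its sharp rates for data with bounded variations.
\item[$\diamond$] In Section \ref{sec:gen}, the measure $\pi$ is arbitrary and each particle carries its own distribution of labels. Theorem \ref{thm:cea} shows that the best pathwise error is equivalent to the quantisation error of the law of the trajectories. Theorem \ref{thm:rates} deduces the rate $1/\ln N$ in general, and the rate $N^{-1/(d+s)}$ when the field sees the label space as $s$-dimensional. In the worst case no $N$-particle approximation does better, whatever its weights and its dynamics.
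\item[$\diamond$] In Section \ref{sec:app}, we apply these results to networks, including singular ones.
\end{itemize}
The rates are compared below, where BV stands for bounded variations in the label. Every entry of the last three columns is optimal for the corresponding class of approximations.
\begin{center}\small
\begin{tabular}{l|c|c|c|c}
 & \cite{BP25} & two-scale, random & two-scale, deterministic & all $N$-particle systems\\ \hline
no regularity & no rate & $\beta_d(n)+\varepsilon_d(m)$ & & $1/\ln N$\\
BV, $d=1$ & $N^{-1/3}$ & $N^{-1/3}$ & $N^{-1/2}$ & $N^{-1/2}$\\
BV, $d=2$ & $N^{-1/3}\ln N$ & $(\ln N/N)^{1/3}$ & $N^{-1/3}$ & $N^{-1/3}$\\
BV, $d\geq3$ & $N^{-1/(d+1)}$ & $N^{-1/(d+1)}$ & $N^{-1/(d+1)}$ & $N^{-1/(d+1)}$
\end{tabular}
\end{center}
Optimality is meant in the worst case over a fixed class of data, and the extremal data may depend on $n$ or $N$. As in \cite[Section 6]{BP25}, we only consider $\Wf$ and initial data with bounded space support.

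\section{Preliminaries}

\paragraph*{Fibred measures and standing assumptions.}
Let $\Omega$ be a Polish space, $\pi\in\Pcal(\Omega)$, and let $B_R\subset\R^d$ be the closed ball of radius $R$ centred at the origin. For a closed subset $K$ of a separable Banach space, $\Pcal_\pi(\Omega\times K)$ is the set of probability measures with first marginal $\pi$. We use freely the convexity of $W_1$. By disintegration, we also have
\begin{equation}\label{eq:coupling}
\Wf(\Bmu,\Bnu)\leq\int\|x-y\|\dd\gamma(\omega,x,y)
\end{equation}
whenever $\gamma$ has $(\omega,x)$-marginal $\Bmu$ and $(\omega,y)$-marginal $\Bnu$. The field $\vb(t,\Bmu,\omega,x)\in\R^d$ is defined for $t\in[0,T]$ and for $\Bmu$ with bounded space support.

\begin{hyp}\hfill
\begin{enumerate}
\item[$(i)$] The map $(t,\omega)\mapsto\vb(t,\Bmu,\omega,x)$ is measurable for all $\Bmu$ and $x$.
\item[$(ii)$] There is $M\in L^1([0,T],\R_+)$ such that, for almost every $t$, all $R>0$ and all $\Bmu\in\Pcal_\pi(\Omega\times B_R)$, one has $|\vb(t,\Bmu,\omega,x)|\leq M(t)(1+|x|+R)$ for $\pi$-almost every $\omega$ and all $x$.
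\item[$(iii)$] For each $R>0$ there is $L_R\in L^1([0,T],\R_+)$ such that, for almost every $t$ and all $\Bmu,\Bnu\in\Pcal_\pi(\Omega\times B_R)$, the map $\vb(t,\Bmu,\omega)$ is $L_R(t)$-Lipschitz on $B_R$ for $\pi$-almost every $\omega$, and
\[
\int_\Omega\|\vb(t,\Bmu,\omega)-\vb(t,\Bnu,\omega)\|_{C^0(B_R)}\dd\pi(\omega)\leq L_R(t)\Wf(\Bmu,\Bnu).
\]
\end{enumerate}
\end{hyp}

These follow from Hypotheses (CL) of \cite{BP25}. There, the last inequality is required for almost every label rather than on average, and the first moment of $\Bmu$ replaces $R$ in $(ii)$. From now on we assume (H) and fix $\Bmu^0\in\Pcal_\pi(\Omega\times B_r)$. We let $a(\cdot)$ solve $\dot a=M(1+2a)$ with $a(0)=r$, so that $a\leq R_r:=(r+\|M\|_1)e^{2\|M\|_1}$.

\begin{prop}[Well-posedness]
Problem \eqref{eq:CE} has a unique $\Wf$-continuous distributional solution with uniformly bounded space support. It satisfies $\mu_\omega(t)=(\Phi^\omega_t)_\sharp\mu^0_\omega$, where $\Phi_t^\omega:B_r\to B_{R_r}$ is the flow of $\vb(t,\Bmu(t),\omega)$.
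\end{prop}

\begin{proof}
Let $\Bnu(\cdot)$ be a continuous curve with bounded space support. For large $R$, the map $t\mapsto\vb(t,\Bnu(t))\in L^1(\Omega,C^0(B_R))$ is measurable. It thus has a jointly measurable representative, which is sublinear and locally Lipschitz in $x$. By \cite[Proposition 4.6]{BP25}, the linear equation driven by such a field has a unique solution $\Gamma\Bnu(\cdot)$ starting from $\Bmu^0$, obtained by pushing each fibre along its flow. If two curves and the associated trajectories stay in $B_R$, Gr\"onwall's lemma gives
\[
\Wf(\Gamma\Bnu(t),\Gamma\Bnu'(t))\leq e^{\|L_R\|_1}\int_0^tL_R(s)\Wf(\Bnu(s),\Bnu'(s))\dd s .
\]
This proves uniqueness. By $(ii)$, $\Gamma$ preserves the complete space of continuous curves with $\Bnu(t)\in\Pcal_\pi(\Omega\times B_{a(t)})$, and one of its iterates is a contraction there.
\end{proof}

We write $L:=L_{R_r}$ and $\Lambda:=e^{\|L\|_1}$. The letter $C$ denotes constants depending only on $d$, $r$, $\|M\|_1$ and $\|L\|_1$. Labels are compared, outside a null set, through the pseudometric
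\[
\rho(\omega,\theta):=\int_0^T\|\vb(t,\Bmu(t),\omega)-\vb(t,\Bmu(t),\theta)\|_{C^0(B_{R_r})}\dd t .
\]
Taking a multiple of $\int_0^t(T^{-1}+M+L)$ as a new time variable changes neither $\rho$ nor the upper bounds to be proved. In their proofs we thus assume that $T=1$ and $M,L\leq C$. Writing $\|f\|_{\Lip}$ for the sum of the supremum and the Lipschitz constant of $f$, we then have on $B_r$
\begin{equation}\label{eq:flow}
|\Phi^\omega_t(x)-\Phi^\theta_t(y)|\leq\Lambda\big(|x-y|+\rho(\omega,\theta)\big),\qquad\|\Phi^\omega_t-\Phi^\omega_s\|_{\Lip}\leq C|t-s| .
\end{equation}

Our lower bounds use \emph{elementary data}. By this we mean that $T=1$, that $\Bmu^0\in\Pcal_\pi(\Omega\times[0,1]^d)$, and that $\vb$ is independent of $\Bmu$, $1$-Lipschitz in $x$ and bounded by $2$. Such data satisfy (H), and also (CL), with constants depending only on $d$.

\paragraph*{Covering, packing and quantisation.}
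We need three classical facts.
\begin{enumerate}
\item[(F1)] For $\delta\in(0,1]$, a bounded subset of $\Lip(B_r,\R^d)$ is covered by $\exp(A\delta^{-d})$ uniform balls of radius $\delta$, with $A$ depending only on $d$, $r$ and the bound. For curves bounded in $\Lip([0,1],\R^d)$ or $C^{1,1}([0,1],\R^d)$, the corresponding numbers are $\exp(A\delta^{-1})$ and $\exp(A\delta^{-1/2})$ \cite{KT61}.
\item[(F2)] Any $S\subset\{-1,1\}^D$ contains at least $2^{-D}|S|e^{D/8}$ words at mutual Hamming distance at least $D/4$. This is the Varshamov--Gilbert bound, which follows from greedy selection and Hoeffding's inequality.
\item[(F3)] The empirical measure $\nu^m$ of $m$ independent samples of $\nu\in\Pcal(B_r)$ satisfies $\E[W_1(\nu^m,\nu)]\leq C\varepsilon_d(m)$. For the uniform law on $[0,1]^d$, one also has $\E[W_1(\nu^m,\nu)]\geq c_d\varepsilon_d(m)$ with $c_d>0$ \cite{AKT84,BL19}.
\end{enumerate}
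For a probability measure $\eta$ on a separable Banach space, let
\[
q_N(\eta):=\inf_{y_1,\dots,y_N}W_1\Big(\eta,\frac1N\sum_{i=1}^N\delta_{y_i}\Big).
\]
The next lemma is a variant of an argument of Chevallier \cite{Che18}.

\begin{lem}[Equal-mass quantisation]\label{lem:quant}
Suppose that for each $j\in\{0,\dots,J\}$, the measure $\eta$ is concentrated on $n_j$ sets of diameter at most $D2^{-j}$, with $n_0=1$. Then
\[
q_N(\eta)\leq D2^{-J}+\frac{2D}{N}\sum_{j=1}^J2^{-j}n_j .
\]
\end{lem}

\begin{proof}
We may take the sets to be closed. Remove from $\eta$ successive submeasures of mass $1/N$, each carried by one set of level $J$, until this is no longer possible. The remaining mass is at most $n_J/N$. Repeat with the remainder at levels $J-1,\dots,0$. The remaining mass is always a multiple of $1/N$, so nothing is left at the end. The pieces created at level $j<J$ have total mass at most $n_{j+1}/N$. Sending each piece to a point of its set gives the bound.
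\end{proof}

In particular, for every $\nu\in\Pcal(B_r)$,
\begin{equation}\label{eq:qm}
q_m(\nu)\leq Cm^{-1/d},
\end{equation}
with points in $B_r$. For $d\geq2$ take $n_j\leq C2^{jd}$ and $2^J\asymp m^{1/d}$, and for $d=1$ cut $\nu$ at its quantiles. Now take $m=2^{Jd}$ and move the points to a fixed $2^{-J}$-net of $B_r$, which has at most $Cm$ elements. Counting multisets shows that
\begin{equation}\label{eq:entW}
\Pcal(B_r)\text{ is covered by }\exp(C2^{Jd})\text{ balls of $W_1$-radius }C2^{-J}.
\end{equation}
See \cite{BB19} for the entropy of general Wasserstein spaces.

Finally, for a dyadic interval $I\subset[0,1]$, we let $h_I$ be equal to $1$ on its left half, $-1$ on its right half and $0$ elsewhere. Its primitive $\lambda_I$ is the tent of height $|I|/2$ supported on $I$.

\section{Sharp convergence rates for the two-scale particle system}\label{sec:two}

In this section $\pi$ is nonatomic. A \emph{relabelling} is a Borel map $\psi:\Omega\to[0,1]$ that is injective outside a null set and sends $\pi$ to the Lebesgue measure. It defines the cells $\Omega^N_i:=\psi^{-1}([\frac{i-1}N,\frac iN))$. These are the partitions of \cite[Proposition 6.1]{BP25}, where any relabelling may be used.

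Let $N=nm$ and $k(i):=\lceil i/m\rceil$, so that $\Omega_i^N\subset\Omega^n_{k(i)}$. The particle system of \cite{BP25} is
\begin{equation}\label{eq:two}
\dot x_i(t)=\fint_{\Omega_i^N}\vb(t,\Bmu^{n,m}(t),\omega,x_i(t))\dd\pi(\omega),\qquad
\Bmu^{n,m}(t):=\sum_{k=1}^n\pi_{\llcorner\Omega_k^n}\times\frac1m\sum_{k(i)=k}\delta_{x_i(t)} .
\end{equation}
By (H) and \eqref{eq:coupling}, this is a locally Lipschitz ODE. Its solutions starting from points $x_i^0\in B_r$ satisfy $\max_i|x_i(t)|\leq a(t)$, so they are global. We set $\bar\mu_k:=\fint_{\Omega^n_k}\mu^0_\omega\dd\pi(\omega)$. As in \cite{BP25}, \emph{random initial positions} are independent points $x_i^0$ with laws $\bar\mu_{k(i)}$.

\begin{thm}[Sharp rate without regularity in the label]\label{thm:two}\hfill
\begin{enumerate}
\item[$(a)$] There is a relabelling, independent of $n$ and $m$, for which the system \eqref{eq:two} with random initial positions satisfies
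\begin{equation}\label{eq:main}
\E\Big[\sup_{t\in[0,T]}\Wf(\Bmu^{n,m}(t),\Bmu(t))\Big]\leq C\big(\beta_d(n)+\varepsilon_d(m)\big)\qquad\text{for all }n\geq3,\ m\geq1.
\end{equation}
\item[$(b)$] There is $c>0$, depending only on $d$, with the following properties. For each $n\geq3$, there are elementary data such that
\[
\sup_{t\in[0,1]}\Wf(\Bnu(t),\Bmu(t))\geq c\beta_d(n)
\]
for every continuous curve $\Bnu(\cdot)$ whose fibres $\nu_\omega(\cdot)$ are constant on the cells of some partition of $\Omega$ into $n$ sets. There are also elementary data for which the left-hand side of \eqref{eq:main} is at least $c\varepsilon_d(m)$, for all $n$, $m$ and all relabellings.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{ss:stab} to \ref{ss:low}.

\subsection{A stability estimate involving only the flow}\label{ss:stab}

Fix a relabelling and points $x_i^0\in B_r$. Let $\nu_k:=\frac1m\sum_{k(i)=k}\delta_{x_i^0}$ and $\bar\Phi^k_t:=\fint_{\Omega_k^n}\Phi^\theta_t\dd\pi(\theta)$. For $\nu\in\Pcal(B_r)$, write $\|F\|_\nu:=\sup_t\int|F_t|\dd\nu$. We introduce
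\begin{align*}
\osc_n&:=\sum_{k=1}^n\int_{\Omega_k^n}\fint_{\Omega_k^n}\Big(W_1(\mu^0_\omega,\mu^0_\theta)+\|\Phi^\omega-\Phi^\theta\|_{\bar\mu_k}\Big)\dd\pi(\theta)\dd\pi(\omega),\\
\Delta&:=\frac1n\sum_{k=1}^nW_1(\nu_k,\bar\mu_k),\qquad
S(t):=\sum_{i=1}^N\int_{\Omega_i^N}\big|\Phi^\omega_t(x_i^0)-\bar\Phi^{k(i)}_t(x_i^0)\big|\dd\pi(\omega).
\end{align*}

\begin{prop}[Stability of the two-scale system]\label{prop:stab}
The error $w(t):=\Wf(\Bmu^{n,m}(t),\Bmu(t))$ satisfies
\begin{equation}\label{eq:stab}
\sup_tw(t)\leq C\Big(\osc_n+\Delta+\sup_tS(t)\Big).
\end{equation}
For random initial positions, $\E[\sup_tw(t)]\leq C(\osc_n+\varepsilon_d(m))$.
\end{prop}

\begin{proof}
Let $b(t):=\frac1N\sum_i|x_i(t)-\bar\Phi_t^{k(i)}(x_i^0)|$. For $\omega\in\Omega_k^n$, apply the triangle inequality along the measures
\[
\mu^{n,m}_\omega(t),\quad(\bar\Phi^k_t)_\sharp\nu_k,\quad(\bar\Phi^k_t)_\sharp\bar\mu_k,\quad(\Phi^\omega_t)_\sharp\bar\mu_k,\quad(\Phi^\omega_t)_\sharp\mu^0_\omega .
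\]
Both $\Phi^\omega_t$ and $\bar\Phi_t^k$ are $\Lambda$-Lipschitz. Integrating in $\omega$ and using convexity gives
\begin{equation}\label{eq:wb}
w(t)\leq b(t)+\Lambda(\Delta+\osc_n).
\end{equation}
Next, let $z_i(t):=\fint_{\Omega_i^N}\Phi^\omega_t(x_i^0)\dd\pi(\omega)$. Then $b\leq S+\frac1N\sum_i|x_i-z_i|$, and
\[
x_i(t)-z_i(t)=\int_0^t\fint_{\Omega_i^N}\Big(\vb(s,\Bmu^{n,m}(s),\omega,x_i(s))-\vb(s,\Bmu(s),\omega,\Phi^\omega_s(x_i^0))\Big)\dd\pi(\omega)\dd s .
\]
Averaging over $i$ and using (H)-$(iii)$ yields $b(t)\leq S(t)+\int_0^tL(w+b+S)\dd s$. Together with \eqref{eq:wb} and Gr\"onwall's lemma, this proves \eqref{eq:stab}.

For random initial positions, $\E[\Delta]\leq C\varepsilon_d(m)$ by (F3), and $\E[S(t)]\leq\osc_n$ for each $t$. By \eqref{eq:flow}, $S$ is a sum of $N$ independent processes that vanish at $t=0$ and are $(C/N)$-Lipschitz. Hence
\[
\E\Big[\sup_t|S(t)-\E S(t)|\Big]\leq\int_0^1\big(\mathrm{Var}\,\dot S(t)\big)^{1/2}\dd t\leq CN^{-1/2}\leq C\varepsilon_d(m).\qedhere
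\]
\end{proof}

\subsection{Entropy of the flows and choice of the relabelling}

For $J\geq1$, set $H_J:=J2^J$ if $d=1$ and $H_J:=2^{Jd}$ if $d\geq2$. The second bound in \eqref{eq:flow} controls a mixed derivative of the flows. This makes their entropy much smaller than that of Lipschitz functions of $d+1$ variables.

\begin{lem}[Entropy of the flows]\label{lem:ent}
For every $\nu\in\Pcal(B_r)$ and $J\geq1$, the set of maps $F_t=\Phi^\omega_t-\mathrm{Id}$ is covered by $\exp(CH_J)$ sets of diameter at most $C2^{-J}$ for $\|\cdot\|_\nu$.
\end{lem}

\begin{proof}
\emph{Case $d\geq2$.} The Faber--Schauder expansion in time reads $F_t=tF_1+\sum_I\lambda_I(t)c_I$, where
\[
c_I:=|I|^{-1}\big(2F_{(u+u')/2}-F_u-F_{u'}\big)\quad\text{for }I=[u,u'].
\]
By \eqref{eq:flow}, $\|F_1\|_{\Lip}\leq C$ and $\|c_I\|_{\Lip}\leq C$. Using (F1), approximate $F_1$ uniformly within $2^{-J}$. For $|I|=2^{-j}$ with $j\leq J$, approximate $c_I$ within $2^{3j/4-J}$, and discard the other terms. The uniform error is at most $C2^{-J}+\sum_j2^{-J-j/4}\leq C2^{-J}$. Since $d\geq2$, the logarithm of the number of approximants is at most
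\[
C\sum_{j=0}^J2^j\,2^{d(J-3j/4)}\leq C2^{Jd}.
\]

\emph{Case $d=1$.} Let $q$ be the quantile function of the average of $\nu$ and the uniform law on $[-r,r]$. It is $4r$-Lipschitz, and $\int|f|\dd\nu\leq2\|f\circ q\|_{L^2(0,1)}$ for every $f$. It thus suffices to cover the curves $G_t:=F_t\circ q$ in $C^0([0,1],L^2(0,1))$. These curves start from $0$ and are $C$-Lipschitz into $H^1(0,1)$.

Let $P_j$ be the orthogonal projection onto the elements of index $2^j-1,\dots,2^{j+1}-2$ of the cosine basis. It has rank $2^j$, and $\sum_{j\geq0}4^j\|P_jf\|_2^2\leq C\|f\|_{H^1}^2$. Hence the components with $j>J$ contribute at most $C2^{-J}$, and each curve $P_jG$ is $C2^{-j}$-Lipschitz. Applying the same inequality to $\dot G_t$, together with Cauchy--Schwarz, shows that the lengths $\ell_j$ of these curves satisfy
\begin{equation}\label{eq:len}
\sum_{j=0}^J2^j\ell_j\leq C\sqrt J .
\end{equation}

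Set $\delta:=2^{-J}J^{-1/2}$. For each $j\leq J$, fix a uniform time grid with $\lceil C2^{-j}/\delta\rceil$ steps, so that $P_jG$ moves by at most $\delta$ during one step. Fix also a $\delta$-net, with at most $7^{2^j}$ elements, of the ball of radius $3\delta$ in the range of $P_j$. We follow $P_jG$ by a piecewise constant curve $y_j$ starting from $0$. At a grid time where $\|P_jG-y_j\|_2>2\delta$, the curve $y_j$ jumps by an element of the net that brings this distance down to at most $\delta$. By induction the distance never exceeds $3\delta$, so such a jump is always possible. Before each new jump, $P_jG$ has travelled a further length at least $\delta$. There are thus at most $\ell_j/\delta$ jumps.

There are at most $CH_J$ grid times in total, hence at most $2^{CH_J}$ patterns of jump times. For each pattern that occurs, \eqref{eq:len} bounds the number of possible jump values by $7^{C\sqrt J/\delta}=\exp(CH_J)$. Two curves $G$ with the same $(y_j)_{j\leq J}$ are within $6\delta\sqrt{J+1}+C2^{-J}\leq C2^{-J}$ of each other.
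\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}-$(a)$]
\emph{Step 1 -- Partitions of the labels.} Given $J\geq1$, sort the labels according to the first ball in \eqref{eq:entW} that contains $\mu^0_\omega$. Let $\nu$ be the centre of this ball. Sort the labels further according to the first set of Lemma \ref{lem:ent}, for this $\nu$, that contains $\Phi^\omega-\mathrm{Id}$. We may take these sets closed, so this gives a measurable partition with at most $\exp(CH_J)$ cells.

If $\Omega_k^n$ lies in one cell, then $W_1(\bar\mu_k,\nu)\leq C2^{-J}$. For $\omega,\theta\in\Omega_k^n$ we get
\[
\|\Phi^\omega-\Phi^\theta\|_{\bar\mu_k}\leq\|\Phi^\omega-\Phi^\theta\|_\nu+2\Lambda W_1(\bar\mu_k,\nu)\leq C2^{-J}.
\]
The integrand in $\osc_n$ is then at most $C2^{-J}$ on $\Omega_k^n$. In all cases it is at most $C$.

\emph{Step 2 -- Construction of the relabelling.} Fix any relabelling $\psi_0$. Let $\Qcal_J$ be the common refinement of the partitions of Step 1 at levels $1,\dots,J$ and of the $\psi_0$-preimages of the dyadic intervals of length $2^{-J}$. We discard the null cells. These partitions are nested, and $|\Qcal_J|\leq\exp(C_0H_J)$ for a constant $C_0\geq1$.

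Assign recursively to each cell $A\in\Qcal_J$ a closed interval of length $\pi(A)\leq2^{-J}$, so that the intervals of its subcells tile it and those of level $1$ tile $[0,1]$. Let $\psi(\omega)$ be the common point of the intervals assigned to the cells containing $\omega$. Then $\psi_\sharp\pi$ is the Lebesgue measure. Unless it is one of the countably many endpoints, $\psi(\omega)$ determines all the cells containing $\omega$, and hence $\psi_0(\omega)$. So $\psi$ is a relabelling.

\emph{Step 3 -- Conclusion.} All but at most $|\Qcal_J|$ of the sets $\Omega_k^n$ lie in a single cell of $\Qcal_J$, up to null sets. Therefore
\[
\osc_n\leq C\big(2^{-J}+n^{-1}\exp(C_0H_J)\big)\qquad\text{for every }J\geq1.
\]
Take the largest $J$ such that $C_0H_J\leq\frac12\ln n$. If there is none, then $n$ is bounded and \eqref{eq:main} is trivial. Otherwise $2^{-J}+n^{-1/2}\leq C\beta_d(n)$, and Proposition \ref{prop:stab} concludes the proof.
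\end{proof}

\begin{rmk}[On the role of the relabelling]
For any relabelling one has $\osc_n\to0$. Indeed, $(\mu^0_\omega,\Phi^\omega)$ is a measurable function of $\psi(\omega)$ with values in a compact metric space, hence an $L^1$-limit of step functions. Proposition \ref{prop:stab} thus extends \cite[Theorem 6.3]{BP25} to Hypotheses (H). A uniform rate, however, requires $\psi$ to depend on the data. Given $\psi$ and $n$, take $\vb=0$, and let $\mu^0_\omega$ be $\delta_0$ on one half of each cell and $\delta_{e_1}$ on the other. The error is then at least $1/2$.
\end{rmk}

\subsection{Optimality of the rate}\label{ss:low}

In dimension one we need the following lemma, proved in Appendix \ref{app}.

\begin{lem}[Separated functions with bounded mixed derivative]\label{lem:riesz}
For all large $J$, there are at least $\frac12\exp(J2^J/8)$ functions $f:[0,1]^2\to[-2,2]$ such that $\int_0^1f(t,x)\dd x=0$ for all $t$, and whose primitives $F(t,x):=\int_0^t\int_0^xf$ are at mutual distance at least $2^{-J-21}$ in $L^1([0,1]^2)$.
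\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:two}-$(b)$]
For the second claim, take $\vb=0$ and $\mu^0_\omega$ uniform on $[0,1]^d$, and apply (F3).

For the first claim, suppose that we have $K\geq2n$ solutions $\mu^1(\cdot),\dots,\mu^K(\cdot)$ of ordinary continuity equations with elementary data, such that
\[
\int_0^1W_1(\mu^p(t),\mu^{p'}(t))\dd t\geq\delta\qquad\text{for }p\neq p'.
\]
Split $\Omega$ into $K$ sets of equal mass, and use the $p$-th datum on the $p$-th set. In the above integral distance, each of the $n$ fibre curves of $\Bnu(\cdot)$ is closer than $\delta/2$ to at most one $\mu^p(\cdot)$. At least half of the labels thus have an error at least $\delta/2$, and $\int_0^1\Wf(\Bnu(t),\Bmu(t))\dd t\geq\delta/4$. It remains to achieve $\delta\geq c\beta_d(n)$.

\emph{Case $d\geq2$.} Let $1/h$ be the least integer such that $\exp(h^{-d}/8)\geq2n$, and set $Z:=h\{0,\dots,1/h-1\}^d$. Take $\vb=0$. To $\sigma\in\{-1,1\}^Z$ associate the uniform measure on the points $z+\frac h4(1+\sigma_z)e_1$, $z\in Z$. Distinct points of this form are at least $h/2$ apart. By (F2), at least $2n$ of these measures are at mutual distance at least $h/8\geq c(\ln n)^{-1/d}$.

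\emph{Case $d=1$.} Take the least $J$ for which Lemma \ref{lem:riesz} applies and $\frac12\exp(J2^J/8)\geq2n$. Then $2^{-J}\geq c\ln\ln n/\ln n$. For each $F$ given by the lemma, $\Phi_t(x):=x+\frac14F(t,x)$ is a bijection of $[0,1]$ with $\partial_x\Phi_t\in[\frac12,\frac32]$. It is the flow of the field $\frac14\partial_tF(t,\Phi_t^{-1}(\cdot))$, which vanishes at $0$ and $1$. Extended by zero, this field is $1$-Lipschitz and bounded by $1/2$. Take the Lebesgue measure on $[0,1]$ as initial datum. Then $\Phi_t$ is the quantile function of the solution, so the $W_1$-distance between two solutions is the $L^1$-distance between their flows. We may thus take $\delta=2^{-J-23}$.
\end{proof}

\subsection{Data with bounded variations}

Let $\Omega=[0,1]$ and let $\psi$ be the distribution function of $\pi$, so that the cells are consecutive intervals. Define
\[
V_0:=\sup_{\omega_0<\dots<\omega_p}\sum_{j=1}^p\Big(W_1(\mu^0_{\omega_{j-1}},\mu^0_{\omega_j})+\rho(\omega_{j-1},\omega_j)\Big).
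\]
This is at most the sum of the two variations assumed finite in \cite[Corollary 6.15]{BP25}.

\begin{cor}[Sharp rates under bounded variations]\label{cor:BV}
With random initial positions, the expected error of \eqref{eq:two} is at most $C(V_0/n+\varepsilon_d(m))$. There are deterministic initial positions for which the error is at most $C(V_0/n+m^{-1/d})$. Both bounds are of optimal order in $n$ and $m$.
\end{cor}

\begin{proof}
By \eqref{eq:flow}, both $\osc_n$ and $\sup_tS(t)$ are at most $\Lambda V_0/n$. The upper bounds follow from Proposition \ref{prop:stab}, choosing $\Delta\leq Cm^{-1/d}$ by \eqref{eq:qm} in the deterministic case.

For optimality, let $\pi$ be the Lebesgue measure, $\vb=\omega e_1$ and $\mu^0_\omega$ uniform on $[0,1]^d$. At $t=1$, comparing barycentres on each cell gives an error at least $1/(4n)$. At $t=0$, the expected error is at least $c\varepsilon_d(m)$ for random positions. For arbitrary positions it is at least $cm^{-1/d}$, since $m$ balls of radius $c'm^{-1/d}$ cover at most half of the cube when $c'$ is small.
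\end{proof}

Balancing $n$ against $m$ gives the entries of the table in the introduction. For instance, $m=n^d$ gives $N^{-1/(d+1)}$ with deterministic positions. For random positions and $d=2$, the choice $m\asymp n^2\ln n$ gives $(\ln N/N)^{1/3}$.

\section{Optimal approximation by general particle systems}\label{sec:gen}

In \eqref{eq:two}, the label cells of two particles in the empirical measure are either equal or disjoint. We now remove this constraint and let $\pi$ be arbitrary. An \emph{$N$-particle system} is given by \emph{profiles} $\pi_1,\dots,\pi_N\in\Pcal(\Omega)$ with $\frac1N\sum_i\pi_i=\pi$, by points $x_i^0\in B_r$, and by the equations
\begin{equation}\label{eq:gen}
\dot x_i(t)=\int_\Omega\vb(t,\Bmu^N(t),\omega,x_i(t))\dd\pi_i(\omega),\qquad\Bmu^N(t):=\frac1N\sum_{i=1}^N\pi_i\times\delta_{x_i(t)} .
\end{equation}
Since $\pi_i\leq N\pi$, this system is well-posed like \eqref{eq:two}, and it stays in $B_{R_r}$. The auxiliary system of \cite[Section 6.1]{BP25} is the case $\pi_i=n\pi_{\llcorner\Omega^n_{k(i)}}$.

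Let $X(\omega,x):=(\Phi^\omega_t(x))_t$, viewed in $\Sigma_T:=C^0([0,T],\R^d)$. The law of the trajectories is $\eta:=X_\sharp\Bmu^0\in\Pcal(\Sigma_T)$. Its labelled version and the particle counterpart are
\[
\Beta:=(\omega,X)_\sharp\Bmu^0,\qquad\Beta^N:=\frac1N\sum_{i=1}^N\pi_i\times\delta_{x_i(\cdot)} .
\]
Evaluation at time $t$ is $1$-Lipschitz, so $\sup_t\Wf(\Bmu^N(t),\Bmu(t))\leq\Wf(\Beta^N,\Beta)$.

\begin{thm}[Quasi-optimality of particle systems]\label{thm:cea}
For every $N\geq1$,
\[
q_N(\eta)\leq\inf\Wf(\Beta^N,\Beta)\leq2\Lambda^2q_N(\eta),
\]
where the infimum runs over all $N$-particle systems.
\end{thm}

Neither the label space nor $\pi$ appears in $q_N(\eta)$. Only the diversity of the trajectories matters.

\begin{thm}[Optimal rates]\label{thm:rates}
Let $N\geq2$ and $s>0$.
\begin{enumerate}
\item[$(a)$] There is an $N$-particle system such that $\sup_t\Wf(\Bmu^N(t),\Bmu(t))\leq C/\ln N$.
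\item[$(b)$] Suppose that for each $\delta\in(0,1]$, almost all of $\Omega$ is covered by at most $V\delta^{-s}$ measurable sets of $\rho$-diameter at most $\delta$. Then there is an $N$-particle system such that
\[
\sup_t\Wf(\Bmu^N(t),\Bmu(t))\leq C_s(V/N)^{1/(d+s)},
\]
where $C_s$ also depends on $s$.
\item[$(c)$] Let $\pi$ be nonatomic. There are elementary data such that
\[
\int_0^1\Wf(\Bnu(t),\Bmu(t))\dd t\geq\frac c{\ln N}
\]
for every curve $\Bnu(t)=\sum_{i=1}^N\alpha_i\times\delta_{y_i(t)}$, where the $\alpha_i$ are any nonnegative measures with sum $\pi$ and the $y_i(\cdot)$ are any measurable curves. The same holds with the lower bound $cN^{-1/(d+s)}$, for data that satisfy the assumption of $(b)$ with $V=(4\lceil s\rceil)^s$ and are elementary except that $|\vb|\leq2\lceil s\rceil$. The constant $c>0$ depends only on $d$ and $s$.
\end{enumerate}
\end{thm}

Item $(b)$ requires no regularity of $\Bmu^0$ in the label. It applies with $s=k/\gamma$ when the field is $\gamma$-H\"older in $\omega\in[0,1]^k$. It applies with $s=1$ when the field has bounded variations in $\omega\in[0,1]$, since then $\rho(\omega,\theta)\leq|g(\omega)-g(\theta)|$ for the variation function $g$. Comparing $(a)$ with Theorem \ref{thm:two}-$(b)$ shows that, without regularity, disjoint cells are strictly suboptimal in every dimension.

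\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:cea}]
By convexity, $\Wf(\Beta^N,\Beta)$ dominates the $W_1$-distance between the marginals on $\Sigma_T$. This gives the first inequality.

\emph{Step 1 -- Choice of the system.} Fix $y_1,\dots,y_N\in\Sigma_T$ and set $\delta:=W_1(\eta,\frac1N\sum_i\delta_{y_i})$. An optimal plan provides probability densities $p_i$ with respect to $\eta$ such that $\frac1N\sum_ip_i=1$ and $\delta=\frac1N\sum_i\int\|\sigma-y_i\|_\infty\,p_i(\sigma)\dd\eta(\sigma)$. Set $\Bmu_i^0:=(p_i\circ X)\Bmu^0$, so that $\frac1N\sum_i\Bmu_i^0=\Bmu^0$.

We let $\pi_i$ be the label marginal of $\Bmu_i^0$. We also set $z_i:=\int X\dd\Bmu_i^0$ and $x_i^0:=z_i(0)\in B_r$. Since $\|z_i-y_i\|_\infty\leq\int\|X-y_i\|_\infty\dd\Bmu_i^0$, we have
\begin{equation}\label{eq:bary}
\frac1N\sum_{i=1}^N\int\|X-z_i\|_\infty\dd\Bmu_i^0\leq2\delta .
\end{equation}

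\emph{Step 2 -- Gr\"onwall estimate.} Define
\[
e(t):=\frac1N\sum_{i=1}^N\int\sup_{u\leq t}|\Phi^\omega_u(x)-x_i(u)|\dd\Bmu_i^0(\omega,x).
\]
Apply \eqref{eq:coupling} to $\frac1N\sum_i(\omega,X,x_i(\cdot))_\sharp\Bmu_i^0$ and to its evaluation at time $t$. This gives $\Wf(\Beta^N,\Beta)\leq e(T)$ and $\Wf(\Bmu^N(t),\Bmu(t))\leq e(t)$. Moreover,
\[
\dot z_i(t)-\dot x_i(t)=\int\Big(\vb(t,\Bmu(t),\omega,\Phi^\omega_t(x))-\vb(t,\Bmu^N(t),\omega,x_i(t))\Big)\dd\Bmu_i^0(\omega,x).
\]
Since the profiles average to $\pi$, (H)-$(iii)$ yields $\frac1N\sum_i|\dot z_i-\dot x_i|\leq2Le$. With \eqref{eq:bary} we obtain $e(t)\leq2\delta+2\int_0^tLe\dd u$. Hence $e(T)\leq2\Lambda^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}-$(a)$, $(b)$]
By Theorem \ref{thm:cea}, it suffices to bound $q_N(\eta)$. The trajectories are $C$-Lipschitz and stay in $B_{R_r}$. By (F1), Lemma \ref{lem:quant} applies with $D\leq C$ and $n_j\leq\exp(C_02^j)$ for a constant $C_0$. Thus
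\[
q_N(\eta)\leq C\big(2^{-J}+N^{-1}\exp(C_02^J)\big).
\]
Taking the largest $J$ with $C_02^J\leq\frac12\ln N$ proves $(a)$, the case where there is none being trivial.

For $(b)$, take the products of the sets covering $\Omega$ at scale $2^{-j}$ with subsets of $B_r$ of diameter $2^{-j}$. By \eqref{eq:flow}, their images under $X$ have diameter at most $2\Lambda2^{-j}$. We may thus take $n_j\leq CV2^{j(d+s)}$. Since $d+s>1$, we get
\[
q_N(\eta)\leq C_s\big(2^{-J}+N^{-1}V2^{J(d+s-1)}\big).
\]
Choose $2^J\asymp(N/V)^{1/(d+s)}$, or $J=0$ if $N\leq V$.
\end{proof}

\subsection{Proof of the lower bounds}

The idea is to translate a lattice at a speed that depends on the label. A single particle cannot stay close to two lattices that drift apart.

\begin{lem}[Drifting lattices]\label{lem:lat}
Let $1/h$ be an integer, $Z:=h\{0,\dots,1/h-1\}^d$ and $\kappa\in(0,1]$. Let $\gamma_1,\dots,\gamma_K:[0,1]\to\R$ be Lipschitz curves starting from $0$, such that
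\[
\int_0^1\dist(\gamma_p(t)-\gamma_{p'}(t),h\Z)\dd t\geq\kappa h\qquad\text{for }p\neq p'.
\]
Split $\Omega$ into sets $A_1,\dots,A_K$ of equal mass. For $\omega\in A_p$, let $\vb=\dot\gamma_p(t)e_1$ and let $\mu^0_\omega$ be uniform on $Z$. If $N\leq\frac12Kh^{-d}$, then every curve $\Bnu(\cdot)$ as in Theorem \ref{thm:rates}-$(c)$ satisfies $\int_0^1\Wf(\Bnu(t),\Bmu(t))\dd t\geq\kappa h/8$.
\end{lem}

\begin{proof}
Say that particle $i$ is \emph{attached} to $p$ if $\int_0^1\dist(y_i(t)-\gamma_p(t)e_1,h\Z^d)\dd t<\kappa h/2$. By the triangle inequality in $\R^d/h\Z^d$, each particle is attached to at most one index. The numbers $N_p$ of particles attached to $p$ thus satisfy $\sum_pN_p\leq N$.

Fix $\omega\in A_p$. Then $\mu_\omega(t)$ is uniform on $Z+\gamma_p(t)e_1$, while $\nu_\omega(t)=\sum_i\frac{\mathrm d\alpha_i}{\mathrm d\pi}(\omega)\delta_{y_i(t)}$. Let $u(\omega)$ be the total weight of the particles not attached to $p$, and set $E(\omega):=\int_0^1W_1(\nu_\omega(t),\mu_\omega(t))\dd t$. Testing against the distance to $h\Z^d+\gamma_p(t)e_1$ gives
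\[
E(\omega)\geq\tfrac12\kappa h\,u(\omega).
\]
At each time, a particle is closer than $h/2$ to at most one atom of $\mu_\omega(t)$. So the set $Z'$ of atoms at distance at least $h/2$ from all attached particles has at least $h^{-d}-N_p$ elements. Testing against $(h/2-\dist(\cdot,Z'))_+$ gives
\[
E(\omega)\geq\tfrac12h\big(1-N_ph^d-u(\omega)\big).
\]
Combining the two bounds, $E(\omega)\geq\frac14\kappa h(1-N_ph^d)$. It remains to integrate in $\omega$ and use $Nh^d/K\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}-$(c)$]
\emph{Step 1 -- No regularity.} Let $h=2^{-J}$, and consider the curves $\frac12\sum_{|I|=h}(1+\sigma_I)\lambda_I$ with $\sigma_I=\pm1$. They are $1$-Lipschitz with values in $[0,h/2]$, and $\int\lambda_I=h^2/4$. By (F2), at least $\exp(1/(8h))$ of them satisfy the assumption of Lemma \ref{lem:lat} with $\kappa=1/16$. Taking the least $J$ with $\exp(1/(8h))\geq2N$ gives the bound $c/\ln N$.

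\emph{Step 2 -- Labels of dimension $s$.} Let $k:=\lceil s\rceil$ and $h=2^{-J}$. Let $U$ be the set of sums $\sum_{j=1}^Jb_j2^{-j}$ with $b_j\in\{0,1\}$, where $b_j=0$ unless $\lfloor js/k\rfloor>\lfloor(j-1)s/k\rfloor$. Then $|U^k|\geq2^{Js-k}$. For every $j\geq0$, the set $U$ is covered by at most $2^{js/k}$ sets of diameter at most $2^{-j}$.

Let $\tau_l$ be the tent of height $1$ on $[\frac{l-1}k,\frac lk]$, and set $\gamma_u:=\sum_{l=1}^ku_l\tau_l$ for $u\in U^k$. Then $|\dot\gamma_u|\leq2k$, and the $\rho$-distance between the classes of $u$ and $u'$ is $2\sum_l|u_l-u'_l|$. So the assumption of $(b)$ holds with $V=(4k)^s$.

If $u_l\neq u_l'$, their difference is a nonzero multiple of $h$. The average of $\dist((u_l-u_l')\tau_l,h\Z)$ over the $l$-th interval is then exactly $h/4$. Lemma \ref{lem:lat} thus applies with $\kappa=1/(4k)$ as soon as $2^{J(d+s)}\geq2^{k+1}N$. The least such $J$ gives the bound $cN^{-1/(d+s)}$.
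\end{proof}

\begin{rmk}[Bounded variations]
For $s=1$ and $\Omega=[0,1]$, take the sets $A_p$ in Step 2 to be consecutive intervals ordered like $U$. The field then has variation at most $2$ in the label, and $\mu^0_\omega$ does not depend on $\omega$. Hence $N^{-1/(d+1)}$ cannot be improved by any $N$-particle approximation under the assumptions of \cite[Corollary 6.15]{BP25}.
\end{rmk}

\section{Application to dynamics on networks}\label{sec:app}

Let $\Psi:\R^{2d}\to\R^d$ be Lipschitz. Let $(\kappa_\omega)_{\omega\in\Omega}$ be a measurable family of signed measures on $\Omega$ such that $|\kappa_\omega|(\Omega)\leq A$ and $\int|\kappa_\omega|\dd\pi(\omega)\leq A\pi$ for some $A>0$. Consider the field
\begin{equation}\label{eq:net}
\vb(\Bmu,\omega,x):=\int_\Omega\int_{\R^d}\Psi(x,y)\dd\mu_\theta(y)\dd\kappa_\omega(\theta).
\end{equation}
This covers bounded graphons. It also covers singular networks in the spirit of \cite{GK22,KX22}, such as $\kappa_\omega=\delta_{\tau(\omega)}$ with $\tau$ measure-preserving, which in general violate (CL). The bound on $|\kappa_\omega|(\Omega)$ gives (H)-$(ii)$ and the Lipschitz continuity in $x$. The rest of (H)-$(iii)$ follows by integrating
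\[
\|\vb(\Bmu,\omega)-\vb(\Bnu,\omega)\|_\infty\leq\Lip(\Psi)\int_\Omega W_1(\mu_\theta,\nu_\theta)\dd|\kappa_\omega|(\theta).
\]
Here \eqref{eq:gen} is an ordinary particle system on a weighted graph, namely
\begin{equation}\label{eq:graph}
\dot x_i=\frac1N\sum_{j=1}^Nw_{ij}\Psi(x_i,x_j),\qquad w_{ij}:=\int_\Omega\int_\Omega\frac{\mathrm d\pi_j}{\mathrm d\pi}(\theta)\dd\kappa_\omega(\theta)\dd\pi_i(\omega).
\end{equation}

\begin{cor}[A rate for measurable networks]
For the field \eqref{eq:net} and each $N\geq2$, there is a system \eqref{eq:graph} such that $\sup_t\Wf(\Bmu^N(t),\Bmu(t))\leq C'(\ln N)^{-2}$, where $C'$ depends only on $d$, $r$, $T$, $A$ and $\Psi$.
\end{cor}

\begin{proof}
The trajectories are uniformly Lipschitz. Their velocities
\[
\partial_t\Phi^\omega_t(x)=\int_\Omega\int_{\R^d}\Psi(\Phi^\omega_t(x),\Phi^\theta_t(y))\dd\mu^0_\theta(y)\dd\kappa_\omega(\theta)
\]
are therefore uniformly Lipschitz in time as well. By (F1), Lemma \ref{lem:quant} applies with $n_j\leq\exp(C'2^{j/2})$, and we conclude as for Theorem \ref{thm:rates}-$(a)$.
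\end{proof}

We do not claim that the exponent $2$ is optimal for this particular class of fields.

\appendix
\section{Proof of Lemma \ref{lem:riesz}}\label{app}

The corresponding entropy bound for periodic functions is due to Belinskii and to Kashin and Temlyakov, see \cite[Section 1]{Tem16}. We give a direct proof of the version needed here, using the complex Riesz product of Hal\'asz \cite{Hal81}.

For $j\in\{1,\dots,J\}$, let $\mathcal R_j$ be the set of dyadic rectangles $Q=I\times I'\subset[0,1]^2$ with $|I|=2^{-j}$ and $|I'|=2^{j-J}$. The union $\mathcal R$ of these sets has $J2^J$ elements. For any dyadic rectangle, set $h_Q:=h_I\otimes h_{I'}$. Its double primitive $\lambda_Q:=\lambda_I\otimes\lambda_{I'}$ is supported on $Q$ and bounded by $|Q|/4$.

\paragraph*{Step 1 -- A bounded Riesz product.}
For $\sigma\in\{-1,1\}^{\mathcal R}$, define
\[
r_j:=\sum_{Q\in\mathcal R_j}\sigma_Qh_Q,\qquad f_\sigma:=\mathrm{Im}\prod_{j=1}^J\big(1+\mathrm iJ^{-1/2}r_j\big).
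\]
Since $|r_j|=1$, every partial product has modulus at most $(1+1/J)^{J/2}\leq2$. Grouping the terms of the expansion by their least and largest indices gives
\[
f_\sigma=J^{-1/2}\sum_jr_j-J^{-1}\sum_{j<k}r_jr_k\,\mathrm{Im}\,P_{jk},\qquad P_{jk}:=\prod_{j<l<k}\big(1+\mathrm iJ^{-1/2}r_l\big).
\]
On each dyadic rectangle $Q$ with sides $2^{-k}$ and $2^{j-J}$, one has $r_jr_k=\pm h_Q$, and $P_{jk}$ is constant. So $f_\sigma$ is a linear combination of functions $h_Q$, and has zero mean in $x$.

By telescoping, $|\mathrm{Im}\,P_{jk}|\leq|P_{jk}-1|\leq2(k-j)J^{-1/2}$. The double primitive $F_\sigma$ of $f_\sigma$ is therefore close to $G_\sigma:=J^{-1/2}\sum_{Q\in\mathcal R}\sigma_Q\lambda_Q$, with
\begin{equation}\label{eq:FG}
\|F_\sigma-G_\sigma\|_\infty\leq J^{-1}\sum_{j<k}2(k-j)J^{-1/2}\cdot\tfrac14\,2^{-J-(k-j)}\leq J^{-1/2}2^{-J}.
\end{equation}

\paragraph*{Step 2 -- Selection of the signs.}
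For independent uniform signs, one has pointwise
\[
\E[G_\sigma^4]\leq3\Big(J^{-1}\sum_{Q\in\mathcal R}\lambda_Q^2\Big)^2\leq3(2^{-J}/4)^4 .
\]
By Markov's inequality, at least half of the words $\sigma$ satisfy $\|G_\sigma\|_4\leq2^{-J}$. By (F2), we can select among them at least $\frac12\exp(J2^J/8)$ words at mutual Hamming distance at least $J2^J/4$.

\paragraph*{Step 3 -- Separation.}
Let $\phi_I$ take the values $-1,1,1,-1$ on the four quarters of $I$ and vanish elsewhere. Then $\langle\lambda_I,\phi_I\rangle=|I|^2/8$. If $I\subsetneq I'$ are dyadic, then on $I$ the function $\lambda_{I'}$ is affine, and $\phi_{I'}$ is either constant or odd about the midpoint. Hence $\phi_I$ is orthogonal to both.

If two distinct rectangles of $\mathcal R$ overlap, each of them has a side strictly contained in the corresponding side of the other. The tensor products $(\phi_Q)_{Q\in\mathcal R}$ are thus orthogonal, with $\|\phi_Q\|_2^2=|Q|$. Moreover, $\langle\lambda_{Q'},\phi_Q\rangle$ equals $|Q|^2/64$ if $Q'=Q$ and vanishes otherwise.

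Let $g:=G_\sigma-G_{\sigma'}$ for two distinct selected words. Bessel's inequality gives
\[
\|g\|_2^2\geq\frac{J2^J}4\cdot\frac{2^{-3J}}{2^{10}J}=2^{-2J-12}.
\]
Since $\|g\|_4\leq2^{1-J}$, H\"older's inequality yields $\|g\|_1\geq\|g\|_2^3/\|g\|_4^2\geq2^{-J-20}$. By \eqref{eq:FG}, we conclude that $\|F_\sigma-F_{\sigma'}\|_1\geq2^{-J-21}$ as soon as $J^{-1/2}\leq2^{-22}$. \qed

{\footnotesize
\begin{thebibliography}{AKT84}
\bibitem[AKT84]{AKT84} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4 (1984), 259--264.
\bibitem[BB19]{BB19} P. Berger and J. Bochi. On emergence and complexity of ergodic decompositions. arXiv:1901.03300.
\bibitem[BL19]{BL19} S. Bobkov and M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. arXiv:1909.06193.
\bibitem[BP25]{BP25} B. Bonnet-Weill and N. Pouradier Duteil. Structured continuity equations in fibred Wasserstein spaces. arXiv:2511.19784.
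\bibitem[CP26]{CP26} J. Cabrera-Nyst and D. Poyato. Mean field limit of non-exchangeable interacting diffusions on co-evolutionary networks. arXiv:2606.21556.
\bibitem[CRS19]{CRS19} T. Cass, G. dos Reis and W. Salkeld. Rough functional quantization and the support of McKean--Vlasov equations. arXiv:1911.01992.
\bibitem[Che18]{Che18} J. Chevallier. Uniform decomposition of probability measures: quantization, classification, rate of convergence. arXiv:1801.02871.
\bibitem[GK22]{GK22} M. A. Gkogkas and C. Kuehn. Graphop mean-field limits for Kuramoto-type models. \emph{SIAM J. Appl. Dyn. Syst.} 21 (2022).
\bibitem[Hal81]{Hal81} G. Hal\'asz. On Roth's method in the theory of irregularities of point distributions. In \emph{Recent Progress in Analytic Number Theory}, Vol. 2, Academic Press, 1981, 79--94.
\bibitem[JPS25]{JPS25} P.-E. Jabin, D. Poyato and J. Soler. Mean-field limit of non-exchangeable systems. \emph{Comm. Pure Appl. Math.} 78 (2025), 651--741.
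\bibitem[KM18]{KM18} D. Kaliuzhnyi-Verbovetskyi and G. S. Medvedev. The mean field equation for the Kuramoto model on graph sequences with non-Lipschitz limit. \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem[KM19]{KM19} D. Kaliuzhnyi-Verbovetskyi and G. S. Medvedev. Sparse Monte Carlo method for nonlocal diffusion problems. arXiv:1905.10844.
\bibitem[KT61]{KT61} A. N. Kolmogorov and V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces. \emph{Amer. Math. Soc. Transl. (2)} 17 (1961), 277--364.
\bibitem[KX22]{KX22} C. Kuehn and C. Xu. Vlasov equations on digraph measures. \emph{J. Differential Equations} 339 (2022).
\bibitem[LS10]{LS10} L. Lov\'asz and B. Szegedy. Regularity partitions and the topology of graphons. arXiv:1002.4377.
\bibitem[Med14]{Med14} G. S. Medvedev. The nonlinear heat equation on dense graphs and graph limits. \emph{SIAM J. Math. Anal.} 46 (2014); arXiv:1302.5804.
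\bibitem[Med26]{Med26} G. S. Medvedev. Interacting dynamical systems on networks and fractals: discrete and continuous models, mean-field limit, and convergence rates. arXiv:2601.23175.
\bibitem[Tem16]{Tem16} V. Temlyakov. On the entropy numbers of the mixed smoothness function classes. arXiv:1602.08712.
\bibitem[Zho25]{Zho25} D. Zhou. Non-exchangeable mean-field theory for adaptive weights: propagation of dissociatedness and graphon sampling lemma. arXiv:2506.13587.
\end{thebibliography}
}

\end{document}
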